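\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{Weak Orthogonality and Borel Removal for Random-Free Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Lov\'asz and Szegedy that every random-free graphon is represented by a Borel graph all of whose finite induced subgraphs have positive density. The counterexample is $3$-colorable, can be given arbitrarily large odd girth, and does not even have a universally measurable representative of this kind. Its measure is weakly orthogonal to itself, but disintegrates in three ways into measures that are not.

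We also prove that the conjecture holds for graphons of finite VC-dimension, and more generally for NIP relational structures, extending a theorem of Braunfeld, Ne\v{s}et\v{r}il and Ossona de Mendez on monadically stable structures. For graphs with unary predicates, bounded VC-dimension characterizes the hereditary classes in which such a Borel removal lemma holds.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the null sets in a graph limit. A random-free graphon is a measurable graph on a probability space. Changing it on a null set of pairs affects no subgraph density, but it can create or destroy finite induced subgraphs. Call a measurable graph \emph{faithful} when each of its finite induced subgraphs has positive induced density. Lov\'asz and Szegedy conjectured that faithful Borel representatives always exist. We follow the formulation in \cite[Conjecture 1]{BNO}.

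\begin{conj*}[Lov\'asz--Szegedy]
For every Lebesgue measurable graph on $[0,1]$, there is a faithful Borel graph with the same subgraph densities.
\end{conj*}

This would be an exact Borel form of the induced removal lemmas of \cite{AFKS, AS, AT}. For subgraphs that need not be induced, it is enough to keep the edges that are Lebesgue density points, as in \cite{ES}. For induced subgraphs, the statement is known when ``Borel'' is weakened to ``Lebesgue measurable'' (see \cite{Petrov, BNO}), as the exceptional pairs can then be decided by compactness. Braunfeld, Ne\v{s}et\v{r}il and Ossona de Mendez proved the Borel statement for monadically stable structures \cite[Theorem 4]{BNO}. We show that the conjecture is false, and that it becomes true under the assumption of finite VC-dimension.

Our approach is related to the theory of Keisler measures, and in particular to Anderson's treatment of weak orthogonality \cite{Anderson}, which builds on \cite{SimonNote}. Two Keisler measures are weakly orthogonal when they have only one product measure on the space of joint types. This happens exactly when each definable relation can be squeezed between two combinations of rectangles of nearly equal measure. The obstruction to squeezing a relation is a closed set of pairs, its \emph{boundary}. In our problem, the boundary consists of the pairs that the graphon leaves undecided, and the question is whether they can be decided measurably.

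The boundary of our counterexample is null for the product measure. However, it carries other measures whose marginals are absolutely continuous, so it cannot be avoided by discarding a null set of vertices. A Borel graph is measurable with respect to these measures as well, and is therefore almost constant on the boundary pairs of suitable small configurations. We arrange the geometry of the boundary so that such almost constant patterns have density zero.

The positive result uses another part of the same theory: in NIP, bounded alternation makes invariant types Borel definable, so that their Morley products can be formed (\cite{HP}, and \cite[Section 3]{Anderson} in continuous logic). We approximate types by sequences, as in \cite{SimonRosenthal}. The proofs below are written measure-theoretically and require no model theory.

\subsection*{Overview and Results}
Section \ref{sec_prelim} sets up measurable structures and the boundary. In Section \ref{sec_morley}, we use Morley products to construct faithful Borel structures.

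\begin{thm*}[Theorem \ref{thm_nip} and Corollary \ref{cor_bipartite}]
Every NIP measurable structure on $[0,1]$ in a countable relational language agrees almost everywhere with a faithful Borel structure. In particular, the conjecture holds for graphs of finite VC-dimension. It also holds for all bipartite graphs.
\end{thm*}

We also show that the conjecture holds whenever the boundary has countable sections (Theorem \ref{thm_countable}). Section \ref{sec_core} constructs a graph whose boundary is a union of products of lines, and proves that no measurable way of deciding this boundary is consistent with the locations of the vertices. In Section \ref{sec_failure}, we encode those locations in the graph itself, which gives our main result.

\begin{thm*}[Theorem \ref{thm_main}]
For every $\ell$, there is a $3$-colorable Borel graph on $[0,1]$, with no odd cycle of length at most $\ell$, such that every universally measurable graph with the same densities has a finite induced subgraph of density zero.
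\end{thm*}

Finally, we find that with unary predicates, the hypothesis of finite VC-dimension cannot be improved.

\begin{thm*}[Theorem \ref{thm_dichotomy}]
A hereditary class $\cC$ of finite graphs has bounded VC-dimension if and only if every measurable graph on $[0,1]$ whose graphs of positive density lie in $\cC$, expanded by any countably many measurable unary predicates, agrees almost everywhere with a faithful Borel structure.
\end{thm*}

\section{Measurable Structures}\label{sec_prelim}

In this section, we fix terminology and record the measure-theoretic facts we need. Throughout, $(X,\mu)$ is a \emph{standard probability space}, meaning a standard Borel space with a Borel probability measure. A subset of $X^r$ is \emph{measurable} when it is measurable for the completion of $\mu^r$. It is \emph{universally measurable} when it is measurable for the completion of every Borel probability measure on $X^r$. Borel sets and analytic sets are universally measurable, as are preimages of universally measurable sets under Borel maps. We identify relations with their indicator functions.

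\begin{defn}
A \emph{measurable graph} on $(X,\mu)$ is a measurable, symmetric, irreflexive set $E \subseteq X^2$. A \emph{realization} of a finite graph $F$ in $E$ is a map $h : V(F) \to X$, not necessarily injective, such that $E(h(a),h(b))$ holds exactly when $a$ and $b$ are adjacent in $F$. The \emph{density} of $F$ is the $\mu^{V(F)}$-measure of its set of realizations.

Two measurable graphs, possibly on different spaces, are \emph{equivalent} when each finite graph has the same density in both. A measurable graph is \emph{faithful} when all of its finite induced subgraphs have positive density.
\end{defn}

By inclusion-exclusion, equivalence can also be defined using homomorphism densities.

\begin{fact}[{\cite{BCL}; see also \cite[Chapter 13]{Lovasz}}]\label{fact_bcl}
If $E$ and $B$ are equivalent measurable graphs on standard probability spaces $X$ and $X'$, then there are measure-preserving Borel maps $f : [0,1] \to X$ and $f' : [0,1] \to X'$ such that $E(f(s),f(t)) = B(f'(s),f'(t))$ for almost all $(s,t)$.
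\end{fact}

We will use this in the following form.

\begin{cor}\label{cor_extension}
In the situation of Fact \ref{fact_bcl}, there is a Borel map $\theta : X \times [0,1] \to X'$ such that
$$B(\theta(x,u),\theta(x',u')) = E(x,x')$$
for almost all $(x,u,x',u')$.
\end{cor}
\begin{proof}
Let $s$ be uniform on $[0,1]$. By the transfer theorem \cite[Theorem 6.10]{Kallenberg}, there is a Borel map $g : X \times [0,1] \to [0,1]$ such that for random $(x,u)$, the pair $(x,g(x,u))$ has the distribution of $(f(s),s)$. Then $g$ preserves measure, and $f(g(x,u)) = x$ almost everywhere. Take $\theta = f' \circ g$.
\end{proof}

For the positive results we allow any countable relational language. We adopt the convention that relations hold only of tuples of distinct elements. An instance with repeated variables, such as $R(x,x,y)$, can be named by a relation of lower arity whenever it is measurable.

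\begin{defn}
Let $\mu$ be atomless, and let $L$ be a structure on $X$ with measurable relations.
\begin{itemize}
\item The \emph{density} of a quantifier-free formula $\phi(x_1,\dots,x_r)$ is the $\mu^r$-measure of the set it defines.
\item We say $L$ is \emph{faithful} when every quantifier-free formula satisfied by a tuple of distinct elements has positive density.
\item A \emph{version} of $L$ is a structure on $X$ whose relations agree with those of $L$ almost everywhere.
\item A sequence $(a_n : n \in \N)$ in $X$ is \emph{generic} when its terms are distinct and every quantifier-free formula satisfied by distinct terms has positive density.
\end{itemize}
\end{defn}

For graphs, the two definitions of faithfulness agree, and every version is an equivalent graph. By a \emph{sample} we mean a sequence of independent $\mu$-random points. A sample is almost surely generic, as only countably many null events have to be avoided.

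\begin{fact}[{\cite[Theorems 18.1, 18.10 and 21.10]{Kechris}}]\label{fact_selection}
Let $S$ be a nonempty standard Borel space, and let $P \subseteq X \times S$ be Borel.
\begin{enumerate}[(i)]
\item If almost every section $P_x$ is nonempty, then there are a conull Borel set $X_0 \subseteq X$ and a Borel map $x \mapsto s_x$ on $X_0$ with $s_x \in P_x$.
\item If every section is countable, then there are Borel maps $g_m : X \to S$ with $P_x \subseteq \{g_m(x) : m \in \N\}$ for all $x$.
\end{enumerate}
\end{fact}

\subsection{Weak Orthogonality and the Boundary}
We now adapt weak orthogonality to a single relation that is only given almost everywhere.

\begin{defn}[{See \cite[Section 2.3]{Anderson} and \cite[Section 2.1]{CW}}]\label{defn_boundary}
Let $X$ be Polish, let $\mu$ have full support, and let $E$ be a measurable graph on $X$. The \emph{boundary} $\partial E$ is the closed set of pairs that have no neighborhood on which $E$ is $\mu^2$-almost everywhere constant. Two Borel probability measures $\nu,\nu'$ on $X$ are \emph{weakly orthogonal for $E$} when $(\nu \times \nu')(\partial E) = 0$.
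\end{defn}

Suppose that $X$ is compact and zero-dimensional, like a type space. Then $\nu$ and $\nu'$ are weakly orthogonal for $E$ exactly when, for every $\varepsilon > 0$, there are finite unions of clopen rectangles $E^- \subseteq E^+$ such that $E^- \subseteq E \subseteq E^+$ up to $\mu^2$-null sets and $(\nu \times \nu')(E^+ \setminus E^-) \leq \varepsilon$. Indeed, $\partial E \subseteq E^+ \setminus E^-$ for any such pair, and the two open sets on which $E$ is locally almost everywhere $0$ or $1$ can be approximated from inside by clopen sets. This is the analogue of the approximation criterion in \cite{Anderson}.

\section{Morley Products and Borel Removal}\label{sec_morley}

In this section, we construct faithful Borel versions. Each point is replaced by a sequence drawn from a sample, and relations are evaluated by iterated limits. In model-theoretic terms, we take the Morley product of the limit types of these sequences.

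Assume that $\mu$ is atomless, and fix a Borel linear order $<$ on $X$. Given a measurable structure $L$, let $\cR$ be the countable set of relations
$$R^\pi(x_1,\dots,x_r) = R(x_{\pi(1)},\dots,x_{\pi(r)}),$$
where $R$ is a relation of $L$ and $\pi$ is a permutation.

\begin{defn}
Let $(a_n : n \in \N)$ be generic for $L$. A \emph{scheme} is a Borel map $x \mapsto s_x$ from $X$ to the strictly increasing sequences in $\N^\N$. We write $x[j] = a_{s_x(j)}$. The scheme is \emph{convergent} when for all $R \in \cR$ and $x_1,\dots,x_r \in X$, the iterated limit
$$R^*(x_1,\dots,x_r) = \lim_{j_1 \to \infty} \cdots \lim_{j_r \to \infty} R(x_1[j_1],\dots,x_r[j_r])$$
exists, along with all of its inner limits.
\end{defn}

As the values are $0$ or $1$, any finitely many such limits are attained at a common tuple of indices: we choose $j_1$ sufficiently large, then $j_2$, and so on.

\begin{lem}\label{lem_morley}
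If $L$ has a convergent scheme with $R^* = R$ almost everywhere for each $R \in \cR$, then $L$ has a faithful Borel version.
\end{lem}
\begin{proof}
Define $L^*$ as follows. For $x_1 < \dots < x_r$, let $R(x_{\pi(1)},\dots,x_{\pi(r)})$ hold in $L^*$ when $(R^\pi)^*(x_1,\dots,x_r) = 1$. Iterated pointwise limits of Borel functions are Borel, so $L^*$ is a Borel version of $L$.

Suppose that $x_1 < \dots < x_r$ satisfy a quantifier-free formula $\phi$ in $L^*$. Choosing $j_1,\dots,j_r$ sufficiently large in turn, we get distinct points $x_1[j_1],\dots,x_r[j_r]$ which give each atomic subformula of $\phi$ the same truth value in $L$. By genericity, $\phi$ has positive density in $L$, and thus in $L^*$.
\end{proof}

\subsection{NIP Structures}

\begin{defn}
A measurable structure $L$ is \emph{NIP} when for almost every sample $A = \{a_n : n \in \N\}$ and every $R \in \cR$, say of arity $r$, the family of sets
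$$\{a \in A : R(a,\bar b)\}, \qquad \bar b \in A^{r-1},$$
has finite VC-dimension.
\end{defn}

This property is shared by all versions of $L$. It holds when the atomic formulas of $L$ are NIP in the usual sense, so in particular when $L$ is monadically stable. It also holds for any graph whose finite graphs of positive density have bounded VC-dimension. Graphons of finite VC-dimension were studied in \cite{LS}.

\begin{thm}[{Generalizes \cite[Theorem 4]{BNO}}]\label{thm_nip}
Every NIP measurable structure has a faithful Borel version.
\end{thm}
\begin{proof}
Passing to a version, we may assume that the relations of $L$ are Borel. We will construct a scheme satisfying Lemma \ref{lem_morley}.

Let $A = \{a_n : n \in \N\}$ be a sample. For $R \in \cR$ of arity $r$, and a tuple of indices $\bar n = (n_1,\dots,n_l)$ with $0 \leq l < r$, define
$$\Phi_{R,\bar n}(x) = R(a_{n_1},\dots,a_{n_l},x,\,\cdot\,) \in L^1(\mu^{r-l-1}),$$
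where the target is $\R$ if $l = r-1$. These are Borel maps into separable metric spaces. Let $\Phi$ be the resulting map into their countable product.

A finite set $J$ of coordinates of $\Phi$ involves only $a_0,\dots,a_m$ for some $m$. Conditionally on these points, for an independent random $x$, the variables $\Phi_J(x), \Phi_J(a_{m+1}), \Phi_J(a_{m+2}),\dots$ are independent and identically distributed. Thus almost surely, every neighborhood of $\Phi_J(x)$ contains $\Phi_J(a_n)$ for infinitely many $n$. There are countably many $J$, so by Fubini's theorem we can fix a sample such that:
\begin{itemize}
\item the sample is generic, and the families in the definition of NIP have finite VC-dimension;
\item for almost every $x$, some subsequence of $(\Phi(a_n))$ converges to $\Phi(x)$.
\end{itemize}

Call a strictly increasing $s \in \N^\N$ \emph{tame} if for each $R \in \cR$, there is $D$ such that for every tuple $\bar b$ from $A$, the sequence $j \mapsto R(a_{s(j)},\bar b)$ changes value at most $D$ times. This is a Borel condition. We claim that every strictly increasing sequence has a tame subsequence. Suppose the family associated with $R$ has VC-dimension less than $d$. Then each increasing $d$-tuple of indices has a pattern in $\{0,1\}^d$ which is produced by no $\bar b$. By Ramsey's theorem, on some subsequence the same pattern is omitted by all increasing $d$-tuples. A binary sequence with $2d$ changes contains every pattern of length $d$ as a subsequence, so $D = 2d$ works for $R$. Diagonalizing over $\cR$ proves the claim.

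By Fact \ref{fact_selection}(i), on a conull Borel set $X_0$ we can choose tame sequences $s_x$ in a Borel way, with $\Phi(x[j]) \to \Phi(x)$. Outside $X_0$, let $s_x$ be one fixed tame sequence.

To see that this scheme is convergent, fix $R$ and $x_1,\dots,x_r$, and suppose that the limits over $j_{l+1},\dots,j_r$ exist. Fix $j_1,\dots,j_{l-1}$, and regard the inner limit as a sequence indexed by $j_l$. Any finitely many terms of this sequence are attained at a single choice of $j_{l+1},\dots,j_r$. As $s_{x_l}$ is tame, the sequence changes value a bounded number of times, and so it converges. Downward induction on $l$ gives convergence of the scheme.

Finally, we show by downward induction on $l$ that for every $\bar b \in A^l$,
\begin{equation}\label{eq_version}
\lim_{j_{l+1}} \cdots \lim_{j_r} R(\bar b, x_{l+1}[j_{l+1}],\dots,x_r[j_r]) = R(\bar b, x_{l+1},\dots,x_r)
\end{equation}
for almost all $(x_{l+1},\dots,x_r)$. The case $l = r$ is trivial. Assume the statement for $l \geq 1$, and fix $\bar b \in A^{l-1}$ and $x_l \in X_0$. For each $j_l$, the inner limit agrees almost everywhere with the function $R(\bar b, x_l[j_l],\,\cdot\,)$. Because $\Phi(x_l[j_l]) \to \Phi(x_l)$, these functions converge in $L^1$ to $R(\bar b, x_l,\,\cdot\,)$. Their pointwise limit therefore agrees with that function almost everywhere, and Fubini's theorem gives the statement for $l-1$. The case $l = 0$ of \eqref{eq_version} says that $R^* = R$ almost everywhere.
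\end{proof}

\begin{cor}\label{cor_bipartite}
If $X$ is the union of two measurable independent sets of a measurable graph $E$, then $E$ has a faithful Borel version.
\end{cor}
\begin{proof}
We may replace $E$ by a bipartite Borel version. If it is NIP, we apply Theorem \ref{thm_nip}. Otherwise, some generic sequence contains arbitrarily large sets shattered by the neighborhoods of its terms. Each of these sets lies on one side of the bipartition.

Any finite bipartite graph is an induced subgraph of one in which the vertices on the second side have distinct nonempty neighborhoods. A graph of the latter kind embeds in the generic sequence, by sending its first side into a shattered set. Thus all finite bipartite graphs have positive density, and $E$ is already faithful.
\end{proof}

\subsection{Countable Boundaries}
The same construction applies without NIP when each point is weakly orthogonal to all but countably many others.

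\begin{thm}\label{thm_countable}
Let $X$ be Polish, and let $\mu$ be atomless with full support. If every section of $\partial E$ is countable, then the measurable graph $E$ has a faithful Borel version.
\end{thm}
\begin{proof}
For $(x,y) \notin \partial E$, let $E^\circ(x,y)$ be the value that $E$ takes almost everywhere near $(x,y)$, and set $E^\circ = 0$ on $\partial E$. Then $E^\circ$ is Borel and locally constant off $\partial E$. As $\partial E$ is null, $E^\circ = E$ almost everywhere. Fix a dense generic sample with $E(a_n,a_m) = E^\circ(a_n,a_m)$ for $n \neq m$. Let the maps $g_m$ cover the sections of $\partial E$, as in Fact \ref{fact_selection}(ii).

For each $x$, a diagonal argument gives a strictly increasing $s$ such that $a_{s(j)} \to x$ and $E^\circ(a_{s(j)},g_m(x))$ converges for every $m$. Choose such sequences in a Borel way on a conull Borel set $X_0$, which we may take to be disjoint from the countable set $\bigcup_n (\partial E)_{a_n}$. For any $x,y \in X_0$, possibly equal, we then have
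$$\lim_{l} E(x[j],y[l]) = E^\circ(x[j],y).$$
As $j \to \infty$, this converges to $E^\circ(x,y)$ if $(x,y) \notin \partial E$, and it converges by the choice of $s_x$ otherwise. Give each point outside $X_0$ the sequence of one fixed point of $X_0$, and apply Lemma \ref{lem_morley}.
\end{proof}

\section{A Graph with a Rigid Boundary}\label{sec_core}

In this section, we construct the main part of the counterexample. By the previous section, we should look for infinite VC-dimension and a boundary with uncountable sections.

Fix primes $25 < p_1 < p_2 < \cdots$, and let $G$ be the compact additive group $\prod_{j \geq 1} \F_{p_j}$. We call the coordinates of an element of $G$ or $G^2$ its \emph{digits}, so the $j$th digit of $x \in G^2$ lies in $\F_{p_j}^2$. For $g \in G$, let $v(g)$ be the least $j$ with $g_j \neq 0$, where $v(0) = \infty$. Let $\chi_j : \F_{p_j} \to \{0,1\}$ be the indicator function of the nonzero squares, and define
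$$c_n(g) = \sum_{j < n} \chi_j(g_j) \bmod 2.$$
On the square of any abelian group, we have the forms
$$\lambda_1(a,b) = a, \qquad \lambda_2(a,b) = b, \qquad \lambda_3(a,b) = a + b.$$
A \emph{line in direction $i$} is a level set of $\lambda_i$. Set $\tau_1 = \lambda_2$ and $\tau_2 = \tau_3 = \lambda_1$, so that $\tau_i$ maps each line in direction $i$ bijectively onto the group.

Let $Q = \{0,1\}^3$ be the cube graph. A vertex of $Q$ is \emph{even} or \emph{odd} according to the sum of its coordinates. We write each of the twelve edges as $e = (\sigma,\sigma')$ with $\sigma$ even. The \emph{direction} of $e$ is the coordinate in which $\sigma$ and $\sigma'$ differ.

\begin{defn}\label{defn_core}
From now on, let $X = Q \times G^2$, and let $\mu$ be the product of the uniform measure and Haar measure. For each edge $(\sigma,\sigma')$ of $Q$, with direction $i$, join $(\sigma,x)$ to $(\sigma',x')$ when
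$$n = v(\lambda_i(x' - x)) \text{ is finite} \qquad\text{and}\qquad c_n(\tau_i(x' - x)) = 1.$$
Let $E$ be the resulting graph. For $k \geq 1$, a \emph{$k$-cell} is a subset of $X$ obtained by fixing $\sigma$ and the first $k$ digits of $x$. The cell is \emph{even} or \emph{odd} according to $\sigma$.
\end{defn}

The graph $E$ is open and bipartite. Over an edge in direction $i$, its boundary is the group
$$D_i = \{(x,x') \in G^2 \times G^2 : \lambda_i(x) = \lambda_i(x')\},$$
and there are no other boundary pairs. Indeed, $E$ is locally constant off $D_i$. Near a point of $D_i$, we can obtain either value by choosing one late digit of $\tau_i(x'-x)$ and making the next digit of $\lambda_i(x'-x)$ nonzero. Thus $\mu$ is weakly orthogonal to itself for $E$. On the other hand, if $\Lambda$ is a line in direction $i$, then the uniform measures on $\{\sigma\} \times \Lambda$ and $\{\sigma'\} \times \Lambda$ are not weakly orthogonal, as their product is concentrated on the boundary. Averaging these products over $\Lambda$ gives Haar measure on $D_i$.

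We will use these measures to prove the following theorem. The extra coordinate in $[0,1]$ is included for the sake of Corollary \ref{cor_extension}.

\begin{thm}\label{thm_core}
Let $B \subseteq (X \times [0,1])^2$ be universally measurable, and let $Z \subseteq X \times [0,1]$ be conull. Then for some $k$, there are distinct $k$-cells $C_1,\dots,C_r$ and points $y_s \in Z \cap (C_s \times [0,1])$ such that the set
$$\left\{(h_1,\dots,h_r) \in \prod_{s=1}^r C_s : E(h_s,h_t) = B(y_s,y_t) \text{ whenever $C_s$ is even and $C_t$ is odd}\right\}$$
is $\mu^r$-null.
\end{thm}

\subsection{Finite Configurations}
We start with three finite lemmas. Fix a prime $p > 25$, and let $V_p = Q \times \F_p^2$. A \emph{line} of $V_p$ is a set $\{\sigma\} \times \Lambda$, where $\Lambda$ is a line of $\F_p^2$ in one of our three directions.

If $e = (\sigma,\sigma')$ is an edge of $Q$ and $\Lambda$ is a line in the direction of $e$, then we call $\{\sigma,\sigma'\} \times \Lambda$ a \emph{block over $e$}. A \emph{link} of this block is a pair $((\sigma,z),(\sigma',z'))$ with $z,z' \in \Lambda$. There are $12p$ blocks and $12p^3$ links. Each line is contained in exactly one block, and each vertex lies in exactly three.

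\begin{lem}\label{lem_clean}
Suppose that at most $10^{-5}p^3$ links are marked. Then there is a nonempty $K \subseteq V_p$ such that:
\begin{enumerate}[(i)]
\item each vertex of $K$ belongs to at most $p/20$ marked links;
\item if a block meets $K$, then each of its two lines contains at least $9p/10$ vertices of $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\eta = 10^{-5}$. Call a vertex \emph{bad} if it belongs to more than $p/20$ marked links, and call a block \emph{bad} if it contains more than $p/20$ bad vertices. There are at most $40\eta p^2$ bad vertices, and so at most $2400\eta p \leq p/20$ bad blocks. Let $K$ consist of the vertices that are not bad and lie in no bad block. Then (i) holds.

Consider a line of a block that is not bad. It contains at most $p/20$ bad vertices, and it meets each other block in at most one vertex. Thus at most $p/10$ of its vertices lie outside $K$. This proves (ii). As some block is not bad, it also shows that $K$ is nonempty.
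\end{proof}

The next lemma says that the parts of $K$ cannot be mapped nontrivially into a plane of another characteristic. Its proof is the self-correction argument from linearity testing \cite{BLR}.

\begin{lem}\label{lem_rigid}
Let $S \subseteq \F_p^2$ be such that each line meeting $S$, in any of the three directions, contains at least $9p/10$ points of $S$. Let $q \neq p$ be prime, and let $h : S \to \F_q^2$ satisfy
$$\lambda_i(z) = \lambda_i(z') \implies \lambda_i(h(z)) = \lambda_i(h(z'))$$
for $i = 1,2,3$. Then $h$ is constant.
\end{lem}
\begin{proof}
We may assume that $S$ is nonempty. There are maps $f_i : \lambda_i(S) \to \F_q$ with $\lambda_i \circ h = f_i \circ \lambda_i$, and they satisfy
$$f_1(a) + f_2(b) = f_3(a+b) \qquad \text{for all } (a,b) \in S.$$
The set $A = \lambda_1(S)$ has at least $9p/10$ elements, as we see from any line in direction $2$ that meets $S$.

Suppose that $a, a+d \in A$. For at least $4p/5$ values of $b$, both $(a,b)$ and $(a+d,b)$ lie in $S$. Thus
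$$f_1(a+d) - f_1(a) = f_3(t+d) - f_3(t)$$
for at least $4p/5$ values of $t$. Any two sets of this size intersect, so the left side depends only on $d$. Call it $\varphi(d)$. For all $d,d' \in \F_p$, there is some $a$ with $a, a+d, a+d+d' \in A$. Therefore $\varphi$ is defined on all of $\F_p$ and is additive. As $q \neq p$, it is zero, so $f_1$ is constant. By symmetry so is $f_2$, and $h(a,b) = (f_1(a),f_2(b))$.
\end{proof}

We also need a robust form of connectivity for bipartite Paley graphs.

\begin{lem}\label{lem_connected}
Let $\chi$ be the indicator function of the nonzero squares in $\F_p$. Let $S,S' \subseteq \F_p$ have at least $9p/10$ elements each, and fix $t \in \F_p$ and $\beta \in \{0,1\}$. Form the bipartite graph on disjoint copies of $S$ and $S'$ in which $s$ is joined to $s'$ when $\chi(s' - s + t) = \beta$. This graph is connected, and remains so after deleting any set of edges that includes at most $p/20$ at each vertex.
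\end{lem}
\begin{proof}
Let $\psi$ be the Legendre symbol, and let $\epsilon = \pm 1$. For distinct $\alpha,\alpha' \in \F_p$, the identities $\sum_u \psi(u) = 0$ and $\sum_u \psi(u+\alpha)\psi(u+\alpha') = -1$ give
$$\frac14 \sum_{u \neq -\alpha,-\alpha'} \bigl(1 + \epsilon\psi(u+\alpha)\bigr)\bigl(1 + \epsilon\psi(u+\alpha')\bigr) \geq \frac{p-5}{4}.$$
The left side counts those $u$ with $\psi(u+\alpha) = \psi(u+\alpha') = \epsilon$. So after the deletions, any two vertices on the same side have at least
$$\frac{p-5}{4} - \frac{p}{10} - 2 \cdot \frac{p}{20} = \frac{p-25}{20} > 0$$
common neighbors.
\end{proof}

\subsection{Measures on the Boundary}
We now place a copy of $V_{p_k}$ in $X \times [0,1]$ so that every link lies over the boundary, and so that $B$ is almost constant on the links over each edge of $Q$. This is the only place in the proof of Theorem \ref{thm_core} where the measurability of $B$ is used. For $z \in \F_{p_k}^2$, let $z^{[k]} \in G^2$ have $k$th digit $z$ and all other digits zero.

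\begin{lem}\label{lem_constant}
Let $B$ and $Z$ be as in Theorem \ref{thm_core}. There are $k \geq 1$, elements $x_\sigma \in G^2$ and $u_\sigma \in [0,1]$ for $\sigma \in Q$, and values $b_e \in \{0,1\}$ for the edges $e$ of $Q$, such that with $p = p_k$ and
$$y(\sigma,z) = \bigl((\sigma, x_\sigma + z^{[k]}), u_\sigma\bigr) \qquad \text{for } (\sigma,z) \in V_p,$$
the following hold:
\begin{enumerate}[(i)]
\item $\lambda_i(x_\sigma) = \lambda_i(x_{\sigma'})$ for each edge $(\sigma,\sigma')$ in direction $i$;
\item $y(w) \in Z$ for all $w \in V_p$;
\item with at most $10^{-5}p^3$ exceptions in total, each link $(w,w')$ over each edge $e$ satisfies $B(y(w),y(w')) = b_e$.
\end{enumerate}
\end{lem}
\begin{proof}
For an edge $e = (\sigma,\sigma')$ in direction $i$, let $\omega_e$ be the product of Haar measure and Lebesgue measure on $D_i \times [0,1]^2$. As $B$ is universally measurable, the function
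$$f_e(x,x',u,u') = B\bigl(((\sigma,x),u),((\sigma',x'),u')\bigr)$$
is $\omega_e$-measurable. The digits of $x,x'$, together with $u,u'$, generate the Borel sets. So for sufficiently large $k$, there are $\{0,1\}$-valued Borel functions $g_e$, depending only on $u,u'$ and the first $k-1$ digits of $x,x'$, such that
$$\omega_e(f_e \neq g_e) < \frac{10^{-5}}{12}$$
for all twelve edges $e$. Fix such a $k$.

Choose $x \in G^2$, elements $d_i \in \ker \lambda_i \subseteq G^2$ for $i = 1,2,3$, and the eight numbers $u_\sigma$, uniformly and independently. Set
$$x_\sigma = x + \sigma_1 d_1 + \sigma_2 d_2 + \sigma_3 d_3, \qquad b_e = g_e(x_\sigma,x_{\sigma'},u_\sigma,u_{\sigma'}).$$
Then (i) always holds. Each $y(\sigma,z)$ is uniformly distributed on $\{\sigma\} \times G^2 \times [0,1]$, so (ii) holds almost surely.

Let $((\sigma,z),(\sigma',z'))$ be a link over an edge $e$ in direction $i$. The element $x_\sigma$ is uniform and independent of $x_{\sigma'} - x_\sigma = \pm d_i$, so $(x_\sigma,x_{\sigma'})$ is uniform on $D_i$. Also $(z^{[k]},(z')^{[k]}) \in D_i$. Thus the tuple
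$$\bigl(x_\sigma + z^{[k]},\ x_{\sigma'} + (z')^{[k]},\ u_\sigma,\ u_{\sigma'}\bigr)$$
has distribution $\omega_e$. The value of $g_e$ on this tuple is $b_e$, because $g_e$ ignores the $k$th digits. The expected number of exceptions in (iii) is therefore less than $10^{-5}p^3$, and (iii) holds with positive probability.
\end{proof}

It remains to show that this almost constant pattern cannot be reproduced by nearby points off the boundary. We will look at the first digit at which some link leaves the boundary.

\begin{proof}[Proof of Theorem \ref{thm_core}]
Take the data of Lemma \ref{lem_constant}, mark the exceptional links in (iii), and let $K \subseteq V_p$ be given by Lemma \ref{lem_clean}. For $w \in K$, let $C_w$ be the $k$-cell containing the first coordinate of $y(w)$. These cells are distinct. We claim that the cells $C_w$ and points $y(w)$, for $w \in K$, are as required.

Suppose instead that the set in the theorem has positive measure. As $\partial E$ is null, that set contains a tuple in which no link lies in the boundary. Write the entry of this tuple at $w = (\sigma,z)$ as $(\sigma,h(w))$. For a link $(w,w')$ with both ends in $K$, over an edge in direction $i$, define its \emph{level} to be
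$$v\bigl(\lambda_i(h(w') - h(w))\bigr).$$
Every level is finite. Every level is also greater than $k$, since $h(\sigma,z)$ has the same first $k$ digits as $x_\sigma + z^{[k]}$. By Lemma \ref{lem_clean}(ii), there are links with both ends in $K$. Let $n$ be the least of their levels.

We first show that for $j < n$ with $j \neq k$, the $j$th digit of $h(\sigma,z)$ depends only on $\sigma$. For $j < k$, it is the $j$th digit of $x_\sigma$. Suppose $k < j < n$, and consider two vertices of $K$ on a common line in direction $i$. Both are linked to some vertex of $K$ on the other line of the same block. These two links have level greater than $j$, so the $j$th digit of $\lambda_i \circ h$ agrees at our two vertices. Thus Lemma \ref{lem_rigid} applies, with $q = p_j$, to the $j$th digit of $h(\sigma,\cdot)$ on $\{z : (\sigma,z) \in K\}$, and shows that this digit is constant.

Now fix a block containing a link of level $n$, over an edge $e = (\sigma,\sigma')$ in direction $i$. The $k$th digit of $h(\sigma,z)$ is $z$ plus a constant depending on $\sigma$. By the previous paragraph, there are therefore constants $t \in \F_p$ and $\gamma \in \{0,1\}$ such that each link $((\sigma,z),(\sigma',z'))$ of this block with both ends in $K$ satisfies
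\begin{equation}\label{eq_color}
c_n\bigl(\tau_i(h(\sigma',z') - h(\sigma,z))\bigr) = \chi_k\bigl(\tau_i(z') - \tau_i(z) + t\bigr) + \gamma \pmod 2.
\end{equation}
Let $H$ be the graph on the vertices of $K$ in this block whose edges are the unmarked links for which the value in \eqref{eq_color} differs from $b_e$. Identify each of the two lines of the block with $\F_p$ using $\tau_i$. Then Lemmas \ref{lem_clean} and \ref{lem_connected} show that $H$ is connected.

No edge $(w,w')$ of $H$ has level $n$. If it did, then by Definition \ref{defn_core}, the value of $E$ on the corresponding pair would be the value in \eqref{eq_color}, which is not $b_e$. But by the choice of our tuple, this value of $E$ equals $B(y(w),y(w'))$, which is $b_e$ because the link is unmarked.

So every edge of $H$ has level greater than $n$, and the $n$th digit of $\lambda_i \circ h$ agrees at its two ends. By connectivity, that digit is constant on the vertices of $K$ in the block. This contradicts the presence of a link of level $n$.
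\end{proof}

\section{The Failure of Borel Removal}\label{sec_failure}

Theorem \ref{thm_core} concerns tuples in prescribed cells, while the density of a finite graph counts its realizations anywhere. The distinction matters, since $E$ itself has a faithful Borel version by Corollary \ref{cor_bipartite}. In this section, we attach odd cycles to $E$ which allow a finite graph to specify cells.

\begin{thm}\label{thm_main}
For every $\ell$, there is a $3$-colorable Borel graph on $[0,1]$ with no odd cycle of length at most $\ell$ which is not equivalent to any faithful universally measurable graph on a standard probability space. In particular, the Lov\'asz--Szegedy conjecture is false.
\end{thm}

We may assume that $\ell \geq 5$ is odd. Let $U_1,U_2,\dots$ list the $k$-cells of $X$ for all $k$, without repetition. For each $m \geq 1$, let $A_m$ be a new finite graph consisting of a cycle of length $\ell + 2m$ through a vertex $\rho_m$, together with one further vertex adjacent only to $\rho_m$. Let $A$ be the disjoint union of the $A_m$, and let $\Omega = X \sqcup A$. Define a Borel graph $\Gamma$ on $\Omega$ by taking the edges of $E$ and of $A$, and joining each $\rho_m$ to all points of $U_m$. Give $\Omega$ a probability measure which restricts to $\mu/2$ on $X$ and gives positive mass to every point of $A$.

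Each cell lies on one side of $E$, so the subgraph induced on $X \cup \{\rho_m : m \geq 1\}$ is bipartite. Each $A_m$ is attached to it only at $\rho_m$. Thus $\Gamma$ is $3$-colorable, and its only odd cycles are the cycles of the graphs $A_m$.

\begin{lem}\label{lem_anchor}
Every realization $h$ of $A_m$ in $\Gamma$ satisfies $h(\rho_m) = \rho_m$. If $m \neq m'$, then the set of common neighbors of $\rho_m$ and $\rho_{m'}$ is $U_m \cap U_{m'}$.
\end{lem}
\begin{proof}
Distinct vertices of $A_m$ have distinct neighborhoods in $A_m$, so $h$ is injective. It sends the cycle of $A_m$ to an odd cycle of the same length, which must be that same cycle. The vertex $h(\rho_m)$ lies on this cycle and has at least three neighbors, so it is $\rho_m$. The second assertion follows from the definition of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Pulling $\Gamma$ back along a measure-preserving Borel map $[0,1] \to \Omega$ gives an equivalent Borel graph on $[0,1]$. This graph has a homomorphism to $\Gamma$, so it is $3$-colorable and has no odd cycle of length at most $\ell$. It remains to show that if $B$ is a universally measurable graph equivalent to $\Gamma$, then $B$ is not faithful.

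Let $\theta$ be the map on $\Omega \times [0,1]$ given by Corollary \ref{cor_extension}. Choose $u_a \in [0,1]$ independently at random for $a \in A$, and write $a^* = \theta(a,u_a)$. The set $A$ is countable and consists of atoms. By Fubini's theorem, we can therefore fix a choice for which $B(a^*,b^*) = \Gamma(a,b)$ for all $a,b \in A$, and for which the set
$$Z = \{(x,u) \in X \times [0,1] : B(a^*,\theta(x,u)) = \Gamma(a,x) \text{ for all } a \in A\}$$
is conull in $X \times [0,1]$. Apply Theorem \ref{thm_core} to $Z$ and the pullback of $B$ under $\theta$. We obtain $k$-cells $C_1,\dots,C_r$ and points $y_1,\dots,y_r \in Z$.

Let $I$ be the finite set of $m$ such that $U_m$ is a $k$-cell or a $(k+1)$-cell. Let $F$ be the subgraph of $B$ induced on
$$\{\theta(y_1),\dots,\theta(y_r)\} \cup \{a^* : a \in A_m,\ m \in I\}.$$
Consider any realization $h$ of $F$ in $\Gamma$. For $m \in I$, the map $a \mapsto h(a^*)$ is a realization of $A_m$, so $h(\rho_m^*) = \rho_m$ by Lemma \ref{lem_anchor}. The first coordinate of $y_s$ lies in the $k$-cell $C_s = U_m$ and in some $(k+1)$-cell $U_{m'}$. As $y_s \in Z$, the vertex $\theta(y_s)$ is adjacent to both $\rho_m^*$ and $\rho_{m'}^*$. By Lemma \ref{lem_anchor} again, $h(\theta(y_s)) \in C_s$.

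If $F$ has any realization at all, it follows that the vertices $\theta(y_s)$ are distinct, and that every realization restricts on these vertices to a tuple in the null set of Theorem \ref{thm_core}. Thus $F$ has density zero in $\Gamma$, and so also in $B$.
\end{proof}

The graph $F$ depends on $B$, and the proof gives no bound on its size. We do not know whether a single prescribed induced subgraph of density zero can always be removed in a Borel way.

\subsection{Hereditary Classes}
If cells can be named by unary predicates, then the odd cycles are not needed, and the positive and negative results meet. We use the following consequence of Ramsey's theorem.

\begin{fact}[{See \cite{BLLPT}}]\label{fact_vc}
A hereditary class of finite graphs with unbounded VC-dimension contains all bipartite graphs, all complements of bipartite graphs, or all split graphs.
\end{fact}

\begin{thm}\label{thm_dichotomy}
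Let $\cC$ be a hereditary class of finite graphs. By a $\cC$-structure, we mean a measurable graph on $[0,1]$ whose finite graphs of positive density all lie in $\cC$, expanded by countably many measurable unary predicates. The following are equivalent:
\begin{enumerate}[(i)]
\item $\cC$ has bounded VC-dimension;
\item every $\cC$-structure has a faithful Borel version;
\item every $\cC$-structure has a faithful universally measurable version.
\end{enumerate}
\end{thm}
\begin{proof}
Under (i), every $\cC$-structure is NIP, so (ii) follows from Theorem \ref{thm_nip}. Clearly (ii) implies (iii).

Suppose that (i) fails. By Fact \ref{fact_vc}, after making neither, one, or both sides of $E$ into cliques, we get a graph $E'$ on $X$ whose finite induced subgraphs all lie in $\cC$. Let $L$ be its expansion by a predicate for each cell. As $\mu$ is atomless, we may identify $(X,\mu)$ with $[0,1]$, making $L$ a $\cC$-structure.

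Let $L'$ be any universally measurable version of $L$, and let $X_0$ be a conull set on which the unary predicates of $L'$ agree with those of $L$. Apply Theorem \ref{thm_core} to $Z = X_0 \times [0,1]$ and the pullback of the edge relation of $L'$ to $X \times [0,1]$. This gives distinct points $x_s \in X_0 \cap C_s$. Consider the quantifier-free formula that places each variable in its cell $C_s$ and records the adjacencies in $L'$ between the even and odd points. It is satisfied by $(x_1,\dots,x_r)$ in $L'$. As $E'$ agrees with $E$ between even and odd points, the formula has density zero. Thus $L'$ is not faithful.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich, and M. Szegedy. Efficient testing of large graphs. \emph{Combinatorica} 20 (2000).

\bibitem{AS} N. Alon and A. Shapira. A characterization of the (natural) graph properties testable with one-sided error. \emph{SIAM J. Comput.} 37 (2008).

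\bibitem{Anderson} A. Anderson. Generically stable measures and distal regularity in continuous logic. arXiv preprint, October 2023.

\bibitem{AT} T. Austin and T. Tao. Testability and repair of hereditary hypergraph properties. \emph{Random Structures Algorithms} 36 (2010).

\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47 (1993).

\bibitem{BCL} C. Borgs, J. Chayes, and L. Lov\'asz. Moments of two-variable functions and the uniqueness of graph limits. \emph{Geom. Funct. Anal.} 19 (2010).

\bibitem{BLLPT} N. Bousquet, A. Lagoutte, Z. Li, A. Parreau, and S. Thomass\'e. Identifying codes in hereditary classes of graphs and VC-dimension. \emph{SIAM J. Discrete Math.} 29 (2015).

\bibitem{BNO} S. Braunfeld, J. Ne\v{s}et\v{r}il, and P. Ossona de Mendez. Modeling FO-limits for monadically stable sequences. arXiv:2508.08960.

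\bibitem{CW} A. Chernikov and F. Westhead. On $n$-distality, $n$-triviality and hypergraph regularity in NIP theories. arXiv:2605.04714.

\bibitem{ES} G. Elek and B. Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. \emph{Adv. Math.} 231 (2012).

\bibitem{HP} E. Hrushovski and A. Pillay. On NIP and invariant measures. \emph{J. Eur. Math. Soc.} 13 (2011).

\bibitem{Kallenberg} O. Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.

\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Lovasz} L. Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{LS} L. Lov\'asz and B. Szegedy. Regularity partitions and the topology of graphons. In \emph{An Irregular Mind}, Springer, 2010.

\bibitem{Petrov} F. Petrov. General removal lemma. arXiv preprint, 2013.

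\bibitem{SimonRosenthal} P. Simon. Rosenthal compacta and NIP formulas. \emph{Fund. Math.} 231 (2015).

\bibitem{SimonNote} P. Simon. A note on ``Regularity lemma for distal structures''. \emph{Proc. Amer. Math. Soc.} 144 (2016).

\end{thebibliography}

\end{document}
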